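# Mean-payoff and energy games on one-clock timed automata are EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-payoff games on priced timed automata are undecidable with three clocks. With one clock they were known to be decidable when all rates are 0 or 1. We solve the one-clock case for arbitrary integer weights: the value is rational and computable in exponential time, and the threshold problem is EXPTIME-complete. One-clock energy games are also EXPTIME-complete. The same proofs show that one-clock reachability-price games are EXPTIME-complete, with or without negative weights. The upper bounds rest on a parametric version of Rutkowski's sweep.

## 1. Model and results

A *game* G has finitely many locations. Each location ℓ is owned by Min or Max, has a rate r(ℓ) ∈ ℤ, and may be *urgent*. Each edge has a weight w ∈ ℤ and a guard, and may reset the clock. A guard is an open, closed or half-open interval with integer endpoints. As in [6, 9, 12], the clock is bounded: all guards lie in [0,M], with M ≥ 1. Numbers are written in binary, and *exponential* means 2^{poly(|G|)}.

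In configuration (ℓ,x), the owner of ℓ picks an edge to some ℓ′ and a time y ≥ x in its guard, with y = x if ℓ is urgent. This move lasts y−x and costs r(ℓ)(y−x)+w. It leads to (ℓ′,y), or to (ℓ′,0) if the edge resets.

Play starts at s₀ = (ℓ₀,0), and we assume that no deadlock is reachable. Let cost_k and time_k be the total cost and duration of the first k moves. We consider four objectives.

- **Mean payoff.** Min minimises limsup cost_k/k, and Max maximises liminf cost_k/k.
- **Energy.** Min *wins with credit c* if she can ensure cost_k ≤ c for all k ≥ 0. To impose the bound during delays too, split each edge with an urgent location and put its weight on the second half.
- **Mean payoff per time unit.** The payoff is inf{λ : sup_k(cost_k − λ·time_k) < ∞}. When time diverges, this equals limsup cost_k/time_k. Otherwise it is +∞ if the cost is unbounded above, and −∞ if not.
- **Reachability.** Play stops at a target location. The payoff is the total cost, or +∞ if the target is never reached.

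### Previous results

*Mean payoff.* Bouyer, Brinksma and Larsen [2] treated the one-player problem and left games open. Jurdziński and Trivedi [11] solved average-time games. Brenguier, Cassez and Raskin [5] proved undecidability with five clocks, for the per-time payoff. Guha, Jurdziński, Krishna and Trivedi [9] proved undecidability with three clocks. They also showed that "value < c" is decidable for one clock and rates in {0,1}. To my knowledge, the case of one clock and general rates has remained open.

*Energy.* Bouyer, Fahrenberg, Larsen, Markey and Srba [3] introduced timed energy problems. They left open one-clock games with a one-sided bound, which is the objective above.

*Reachability.* For one clock and nonnegative weights, Bouyer, Larsen, Markey and Rasmussen [4] proved decidability. Rutkowski [13] and Hansen, Ibsen-Jensen and Miltersen [10] gave exponential algorithms. Brihaye et al. [6] allowed negative weights under restrictions on resets. Monmege, Parreaux and Reynier [12] removed these restrictions. Their bound is exponential for unary weights, hence doubly exponential for binary weights. The best lower bound was PSPACE-hardness, due to Fearnley, Ibsen-Jensen and Savani [8].

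### New results

**Theorem A.** One-clock mean-payoff games are determined, and Min has an optimal strategy. The value is rational and computable in exponential time. Deciding "value < c" is EXPTIME-complete, as is deciding "value ≤ c".

**Theorem B.** In one-clock energy games, the infimum of the winning credits is rational or +∞, and is computable in exponential time. Deciding whether Min wins with a given credit is EXPTIME-complete, as is deciding whether she wins with some credit.

**Theorem C.** One-clock games with mean payoff per time unit are determined. The value is algebraic or infinite, and is computable. Deciding "value ≤ c" is EXPTIME-complete.

**Theorem D.** The value of a one-clock reachability game with arbitrary binary weights is computable in exponential time. Deciding "value ≤ c" is EXPTIME-complete. Hardness holds with no resets, no urgent locations, all guards equal to [0,M], nonnegative edge weights, and rates in {0,2,4,7,16}.

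There is one overlap with earlier work. The infimum credit is a reachability value with the players exchanged, so it can be computed in doubly exponential time using [12]. Together with Lemma 2 below, this would also decide the non-strict mean-payoff thresholds. That argument does not give exact mean-payoff values, strict thresholds, the winner at the infimum credit, or either complexity bound.

### Method

Rutkowski [13] removes the ability to wait from a location of least rate, *whoever owns it*, and solves the resulting game recursively. He restarts whenever that solution becomes invalid, and charges restarts to crossings of finitely many lines.

We prove a version whose number of steps is independent of all numerical data (Section 3). The values after resets, and a candidate mean payoff, can then be treated as real parameters (Sections 4 and 5). The lower bound is a separate construction (Section 6).

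## 2. The energy function

We use the Knaster–Tarski theorem throughout. A monotone map Φ on a complete lattice has a least fixed point. It is reached by transfinite iteration from the bottom, and it lies below every *supersolution*, meaning every f with f ≥ Φ(f).

In this section, rates and weights may be real. Let R ≥ 1 bound the absolute values of the rates, and let W ≥ 1 bound the absolute cost of a move.

The guard endpoints, together with 0 and M, cut [0,M] into points and open intervals called *regions*. A *zone* is a set {ℓ}×J with J a region. There are polynomially many zones.

For an extended-real function f on configurations, put

$$Bf(s)=\operatorname*{opt}_{s\to s'}\bigl(\text{cost of the move}+f(s')\bigr).$$

Here opt is inf for Min and sup for Max, with inf ∅ = +∞ and sup ∅ = −∞. Thus at an unreachable deadlock, the stuck player loses. Let E be the least fixed point of f ↦ max(0,Bf).

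**Lemma 1.** From s, Min wins with every credit c > E(s), and with no credit c < E(s).

*Proof.* Suppose the remaining credit exceeds E. Then some move of Min preserves this, and so does every move of Max. Since E ≥ 0, Min wins. Conversely, considering the first move shows that the infimum winning credit is a supersolution. So it is at least E. ∎

Call f *regular* if on each zone it is R-Lipschitz or a constant ±∞. Regularity is preserved by arbitrary suprema and infima. It is also preserved by B. Indeed, on a zone, Bf is a finite optimum of terms of two kinds: affine terms from moves into later regions, and terms from moves within the region. The latter are regular functions, or their running optima at rate r(ℓ).

Moreover,

$$B(\lim f_k)=\lim Bf_k\quad\text{for increasing sequences of regular } f_k\ge0. \tag{1}$$

To see this, note that on each zone the sequence converges uniformly or tends uniformly to +∞. Group the moves by the zone of their destination; there are finitely many groups.

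Put E⁽⁰⁾ = 0 and E⁽ᵏ⁺¹⁾ = max(0,BE⁽ᵏ⁾). By (1), these functions increase to E, and E is regular.

**Lemma 2.** If E(s₀) = ∞, there is N ≥ 1 such that Max can ensure cost_k ≥ k/N − 1 − NW for all k.

*Proof.* Let X = {s : E(s) = ∞}. By regularity, the finite values of E are bounded by some e ≥ 0, and there is N with E⁽ᴺ⁾ > e+W+1 throughout X.

Max plays in phases, each starting in X. Let c_j and s_j be the cost and configuration after j moves of a phase. The phase ends as soon as c_j ≥ 1. Max maintains

$$c_j+E^{(N-j)}(s_j)>e+W+1 .$$

While c_j < 1, this forces E⁽ᴺ⁻ʲ⁾(s_j) > 0. Hence j < N and E⁽ᴺ⁻ʲ⁾(s_j) = BE⁽ᴺ⁻ʲ⁻¹⁾(s_j). So every move of Min, and some move of Max, preserves the inequality.

The phase therefore ends within N moves. At its end c_j < 1+W, so E(s_j) > e and s_j ∈ X. Every completed phase costs at least 1, which gives the bound. ∎

## 3. A sweep that is uniform in the data

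In this section τ denotes backward time.

A *system* S on [a,b] has n nodes. Node i has an unknown function f_i and one equation of the following kinds. Each opt is min or max, fixed for the node, and each A_i is a given affine function.

| Kind | Equation |
|---|---|
| line | f_i = A_i |
| shift | f_i = f_j + w_i |
| choice | f_i = opt(f_j, f_k) |
| frozen | f_i = opt(A_i, f_j) |
| waiting | f_i(τ) = opt( A_i(τ), opt_{a≤σ≤τ} [f_j(σ) + r_i(τ−σ)] ) |

At a waiting node, A_i has slope r_i and is called the *anchor*. To *freeze* a waiting node is to replace its equation by the frozen one. A system is *static* if it has no waiting node.

We require every dependency cycle to contain a node computing max(0, min(C,f_k)), built from two frozen nodes, with C ≥ 0. All extended-real solutions are then real-valued.

Let 𝓛 be the set of functions A_i + Σ_{j∈J} w_j, where i is a line or frozen node and J is a set of shift nodes. Then |𝓛| ≤ q := n2ⁿ.

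**Proposition 3.** The least solution V of S is continuous and piecewise affine. Each piece lies on a member of 𝓛 or has slope r_i for a waiting node i.

V can be computed with 2^{O(n²)} arithmetic operations and comparisons. Every multiplication or division is by 2, by a slope of the system, or by a difference of two such slopes.

### 3.1 Basic facts

**Continuity.** Let R bound the absolute slopes. Consider the vectors whose coordinates are R-Lipschitz or constant ±∞. This class is closed under the right-hand sides and under suprema. So V is R-Lipschitz.

**Causality.** The restriction of V to [a,s] is the least solution on [a,s], because any solution there extends by +∞ to a supersolution. At τ = a, the waiting and frozen equations coincide. So freezing does not change V(a).

**Admissibility.** Call f_i *admissible* if f_i(τ) − r_iτ is nondecreasing when i is a max node, and nonincreasing when i is a min node. The waiting equation implies admissibility. Conversely, the frozen equation and admissibility on [a,s] together imply the waiting equation there.

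**Restarting.** Let S_t be the system on [t,b] in which each anchor is replaced by V_i(t) + r_i(τ−t). Its least solution Y equals V on [t,b].

Indeed, V solves S_t, so Y ≤ V. Let Z equal V before t and Y from t onwards, so that Z ≤ V. At a waiting node, consider the optimum of the old anchor and the options σ ≤ t, evaluated on Z. It is at most the new anchor. Hence Z is a supersolution of S, and V ≤ Z.

**Lemma 4.** Proposition 3 holds for static systems.

*Proof.* The equations at different times are independent, so fix τ. Call a dependency i→j *tight* if V_i = V_j, or V_i = V_j + w_i at a shift node. Call i *grounded* if it has a line A_i and V_i = A_i.

Consider the nodes with no tight path to a grounded node. Lowering all of them by a small ε gives a supersolution, so there are none. Following a simple tight path shows that V_i(τ) lies on a member of 𝓛.

By continuity, V_i follows a single member between consecutive crossings of 𝓛. At the midpoint of each such interval, try all of the at most qⁿ assignments of members to nodes, and keep the least solution. ∎

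The next lemma describes V locally by an untimed game, as is done in [6, 10].

**Lemma 5.** For t < b, let U be the least solution of S_t with all waiting nodes frozen. Then V = U on some interval [t,t+ε] with ε > 0.

*Proof.* We have U(t) = V(t), and U is affine on some [t,t+ε]. At a formerly waiting node, U_i meets its anchor at t. It stays on or above the anchor at a max node, and on or below it at a min node. So U_i is admissible. Hence U solves S_t on this interval, and V ≤ U there.

Suppose that Δ = max_{i,τ}(U_i(τ) − V_i(τ)), taken over this interval, is positive. Let τ\* be the earliest time at which it is attained, and let I be the set of nodes attaining it then. Let Φ be the right-hand side of the frozen system at τ\*. We claim that

$$\Phi_i(V(\tau^*))\le V_i(\tau^*)\qquad(i\in I).$$

This is immediate except at a waiting min node. If it fails there, the optimum is attained at some σ ∈ [t,τ\*), so

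$$V_i(\tau^*)=V_j(\sigma)+r_i(\tau^*-\sigma)\ge V_i(\sigma)+r_i(\tau^*-\sigma).$$

Admissibility gives U_i(τ\*) ≤ U_i(σ) + r_i(τ\*−σ). Thus U_i(σ) − V_i(σ) ≥ Δ, contradicting the choice of τ\*.

For small η > 0, the vector z = min(U(τ\*), V(τ\*)+Δ−η) is U(τ\*) lowered by η on I. The map Φ is monotone and satisfies Φ(y+c) ≤ Φ(y)+c for constants c ≥ 0. So the claim gives Φ_i(z) ≤ z_i on I, and monotonicity gives it outside I. This contradicts the minimality of U(τ\*). ∎

### 3.2 Proof of Proposition 3

We use induction on the number of waiting nodes. Choose a waiting node i of least rate r. Compute V(a) by Lemma 4, set t = a, and repeat the following round until t = b.

1. Freeze only node i in S_t. Call its line A. Recursively compute the least solution U on [t,b].
2. Let t′ be maximal such that U_i is admissible on [t,t′].
3. Output U on [t,t′], and replace t by t′.

We have U(t) = V(t). Also t′ > t, because U_i(t) = A(t) and U_i stays on the appropriate side of A.

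**Correctness.** Suppose U(s) = V(s), where t ≤ s ≤ t′ and s < b. Apply Lemma 5 to both systems. Just to the right of s, U and V are the least solutions of two static systems that differ only in the line at node i. For U this line is A. For V it is the line A′ of slope r through (s,V_i(s)). Let j be the input of node i.

First let s < t′.

- If i is a max node, admissibility of V_i gives A ≤ A′, so U ≤ V. Admissibility of U_i gives U_i ≥ A′. So U solves the static system of V, and U = V.
- If i is a min node, then A′ ≤ A, so V ≤ U. Also min(A,V_j) ≤ U_i ≤ A′, so min(A,V_j) = min(A′,V_j). Hence V solves the static system of U, and U = V.

By continuity, U = V on all of [t,t′].

We need one more fact:

(∗) If i is a min node and t′ < b, then V_i has slope r just to the right of t′.

Take s = t′. Just to the right of s we have U_i > A′. Suppose V_i < A′ at such a point. Then V_i = V_j = min(A,V_j), so V solves the static system of U at that point. This gives U_i ≤ V_i < A′, a contradiction. So V_i = A′, proving (∗).

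**Shape of the pieces.** By induction, each piece of U lies on a member of 𝓛, or on a translate of A, or has the rate of another waiting node as its slope. This gives the assertion about pieces.

Call a piece *low* if its slope is less than r. Since r is the least rate, every low piece lies on a member of 𝓛. This set is the same in all rounds.

**Number of rounds at a max node.** If t′ < b, the piece of U_i starting at t′ is low. So V_i meets, at t′, a member of 𝓛 of slope less than r. Since V_i is admissible, it meets each such line at most once. There are at most q+1 rounds.

**Number of rounds at a min node.** If t′ < b, the piece of U_i starting at t′ has slope greater than r. Since U_i ≤ A, we get V_i(t′) < A(t′). As V_i(t) = A(t), the function V_i has a low piece in [t,t′].

Let s ∈ (t,t′] be the right end of the last such piece, and let L ∈ 𝓛 be its line. Just after s, V_i has slope r, by admissibility or by (∗). So V_i leaves L upwards at s. Different rounds give different points s.

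Before leaving L upwards again, V_i must return to L from above. The piece on which it first returns has smaller slope than L, so it is low. The return is therefore at the crossing of L with another member of 𝓛. There are at most q−1 such crossings, so L is left upwards at most q times. There are at most q²+1 rounds.

The recursion has depth at most n, so the total work is 2^{O(n²)}. ∎

## 4. Resets

### 4.1 Heights

A subset of ℝᵈ has *height h* if it is a finite Boolean combination of linear inequalities whose coefficients, including the constant terms, are integers of absolute value at most 2ʰ. The number of inequalities is unrestricted. A function has height h if its graph does. We use three elementary facts.

**(H1)** Eliminating one real quantifier turns height h into height 2h+1. This is Fourier–Motzkin elimination.

**(H2)** Let φ be real-valued of height h, and let p be a rational point with common denominator Q. Then φ(p) is rational, with denominator dividing αQ for some integer 1 ≤ α ≤ 2ʰ. Indeed, some inequality involving the output must be tight, or else the output could be perturbed within the graph. Similarly, a finite endpoint of an interval of height h is rational with denominator at most 2ʰ.

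**(H3)** If φ(p,C) has height h, then for fixed real p it is affine in C for C > 2^{2h+1}(1+‖p‖₁). Indeed, the graph lies on the boundary lines of the inequalities in the (C,φ)-plane. By Cramer's rule, none of these lines cross or are vertical beyond this bound.

### 4.2 Cutting the resets

Let G_λ be G with λ subtracted from every edge weight. Write B_λ and E_λ for its operator and energy function. For C ≥ 0, let E_{λ,C} be the least solution of

$$f=\max(0,\min(C,B_\lambda f)). \tag{2}$$

Let d be the number of locations. For u ∈ ℝᵈ, modify (2) so that a resetting edge into ℓ′ uses u_{ℓ′} in place of f(ℓ′,0). Let fᵘ be the least solution of the modified equation, and put F(u) = (fᵘ(ℓ,0))_ℓ.

The map F is monotone and takes values in [0,C]ᵈ. For c ≥ 0, the function fᵘ+c is a supersolution for the parameter u+c. Hence

$$F(u+c)\le F(u)+c. \tag{3}$$

If μ is the least fixed point of F, then

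$$E_{\lambda,C}=f^{\mu}. \tag{4}$$

Indeed, f^μ solves (2), so E_{λ,C} ≤ f^μ. Conversely, for u = E_{λ,C}(·,0) we have fᵘ ≤ E_{λ,C}. Thus F(u) ≤ u, so μ ≤ u and f^μ ≤ E_{λ,C}.

**Lemma 6.** The function fᵘ is regular and piecewise affine. Each map (u,λ,C,x) ↦ fᵘ(ℓ,x) has exponential height. For rational parameters of exponential bit size, fᵘ is computable in exponential time.

*Proof.* To avoid empty optima, give each location a dummy option. It is r(ℓ)(M−x) − RM for Max, and r(ℓ)(M−x) + RM + C for Min. The first is at most 0 and the second is at least C, so the truncated value does not change. Let g(ℓ,x) be the optimum before truncation, including this option.

With resets cut, each region depends only on itself and on later regions. We solve the regions from right to left. On a given region, let h_ℓ be the optimum of the dummy option and one term for each enabled edge. This term is w−λ+f(ℓ′,·), or w−λ+u_{ℓ′} for a reset. For urgent ℓ we have g(ℓ,·) = h_ℓ. For non-urgent ℓ there are two cases.

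- On an open region with right endpoint m, put τ = m−x. Then g(ℓ,·) is a waiting node with input h_ℓ, rate r(ℓ) and anchor g(ℓ,m) + r(ℓ)τ.
- On a point region {m}, g(ℓ,m) is the optimum of h_ℓ and the already computed limit of g(ℓ,x) as x↓m. The limit is omitted when m = M.

Adding f = max(0,min(C,g)) gives a system with O(|G|) nodes. On an open region, the least solution is Lipschitz by the argument of Section 3.1. Lipschitz solutions on the region and on its closure correspond by continuous extension. So Proposition 3 applies.

The whole computation uses an exponential number K of operations, with K independent of u, λ, C and x. It multiplies and divides only by integers of absolute value at most 2R. Along each branch, every intermediate quantity is therefore an affine form in (u,λ,C,x). Its coefficients have a common denominator and bit size O(K log(2R) + poly(|G|)). Taking the union over branches gives the height bound. The same estimate gives the time bound. ∎

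### 4.3 Closing the resets

We find μ by nested binary search, a method used for Tarski fixed points in [7]. Property (3) lets it find the *least* fixed point.

**Lemma 7.** Each map (x,λ,C) ↦ E_{λ,C}(ℓ,x) has exponential height. For rational λ and C of exponential bit size, E_{λ,C} is computable in exponential time.

*Proof.* Fix z = (u_{k+1},…,u_d,λ,C). Let μ_k(z) be the least solution of the first k equations of u = F(u). Each coordinate of μ_k is definable from F with O(d) quantifiers. By (H1), all these coordinates have some exponential height h. With (4) and Lemma 6, this gives the height claim.

To compute μ_k(z), put

$$\varphi(v)=F_k(\mu_{k-1}(v,z),v,z).$$

The function φ is monotone with values in [0,C]. Let v\* be its least fixed point. By the argument for (4), which is Bekić's principle, μ_k(z) = (μ_{k−1}(v\*,z), v\*).

For c ≥ 0, (3) shows that μ_{k−1}(v,z)+c is a supersolution for the parameters (v+c,z). Hence φ(v+c) ≤ φ(v)+c. It follows that

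$$\varphi(v)\le v\iff v\ge v^*.$$

Let β ≥ h bound the bit size of the entries of z over a common denominator. By (H2), the denominator of v\* has O(β) bits. So O(β) bisection steps in [0,C], followed by continued-fraction reconstruction, find v\* exactly. Each step calls μ_{k−1} and F on arguments of size O(β).

Over d levels, sizes grow by a factor of 2^{O(d)}. The total number of calls is at most (2^{O(d)}β)ᵈ, which is exponential. ∎

**Proposition 8.** The set Λ = {λ : E_λ(s₀) < ∞} has exponential height. For rational λ of exponential bit size, E_λ is computable in exponential time. On each zone it is either +∞ or piecewise affine with rational data.

*Proof.* The functions E_{λ,C} are regular, nondecreasing in C, and at most E_λ. By (1), their limit is a fixed point of max(0,B_λ·). Hence E_λ = sup_C E_{λ,C}. Therefore

$$\lambda\in\Lambda\iff\exists y\ \forall C\ge0:\ E_{\lambda,C}(s_0)\le y,$$

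and (H1) bounds the height of Λ.

By (H3), we can compute C₀ of exponential bit size such that, for every configuration s, the map C ↦ E_{λ,C}(s) is affine on [C₀,∞). Compute E_{λ,C₀} and E_{λ,C₀+1}. Where they agree, they equal E_λ. Elsewhere E_λ = ∞. ∎

## 5. The upper bounds

### Mean payoff (Theorem A)

If λ ∈ Λ, then by Lemma 1 Min can ensure limsup cost_k/k ≤ λ. If λ ∉ Λ, then by Lemma 2 Max can ensure liminf cost_k/k ≥ λ + 1/N for some N.

The set Λ is upward closed, and λ\* = inf Λ lies in [−W,W]. So the game is determined with value λ\*. Moreover λ\* ∈ Λ, since otherwise Max could ensure more than λ\*. Thus Min has an optimal strategy.

By Proposition 8 and (H2), λ\* is a rational of exponential bit size. Bisection with exponentially many membership tests for Λ, followed by rational reconstruction, computes it.

### Energy (Theorem B)

Proposition 8 computes E. By Lemma 1, it remains only to decide whether Min wins with credit exactly E(s₀) < ∞.

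Put b = BE, and call a move *optimal* if it attains b. Suppose the play is at s with credit exactly E(s).

- If b(s) < 0, then Min can, and Max must, move to a configuration where the remaining credit exceeds E. So Min wins.
- If b(s) ≥ 0, then E(s) = b(s). By Lemma 1, a non-optimal move loses for the player who makes it. An optimal move to s′ leaves credit exactly E(s′) ≥ 0.

This is a safety game on optimal moves. Min wins if b < 0 is reached or if play continues forever, and otherwise a player with no optimal move loses. We show that it has a finite quotient of exponential size.

For an edge e, let g_e(y) be its weight plus the value of E after taking it at time y. All g_e and b are computable from E in time polynomial in the description of E. Refine the regions into exponentially many points and open intervals, called *cells*. Choose them so that on each cell these functions are affine or infinite, and their comparisons with each other and with 0 are constant.

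At an urgent location, optimality of an enabled edge depends only on the cell. At a non-urgent location ℓ, the function ψ(x) = b(ℓ,x) + r(ℓ)x is monotone. For a move (e,y) from (ℓ,x), the number ψ(y) lies between ψ(x) and g_e(y) + r(ℓ)y. So the move is optimal exactly when

$$\psi\text{ is constant on }[x,y]\quad\text{and}\quad g_e(y)=b(\ell,y).$$

Whether such a y exists in a given cell depends only on the cell of x. Within the same cell, one can take y = x. For a later cell, the first condition says that ψ has one constant value on both cells and on all cells between them.

Thus "same location and same cell" is a bisimulation of the safety game, and we solve the quotient.

### Mean payoff per time unit (Theorem C)

Subtract λ from all rates instead of from the edge weights. If the resulting energy value at s₀ is finite, Min ensures payoff at most λ. Otherwise, Lemma 2 and the bound time_k ≤ kM let Max ensure payoff at least λ + 1/(NM).

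So the game is determined, and its value is at most λ exactly when that energy value is finite. For rational λ, clear denominators and apply Theorem B.

The operation count in Proposition 3 does not depend on the rates. With λ as a real input, and R+|λ| in place of R, the procedure of Lemma 6 is therefore a finite algebraic computation tree. It gives a computable first-order definition of F over the real field. As in Proposition 8, we obtain a definition of the set of λ with finite energy value. By Tarski's theorem, the infimum of this set is computable, and is algebraic or infinite.

### Reachability (Theorem D)

Let Val be the infimum of the payoffs Min can guarantee. It is the greatest function that vanishes at the target and satisfies f = Bf elsewhere. Indeed, Val satisfies these equations, by considering the first move. For any solution f and any c < f(s), Max can maintain cost_k + f(s_k) > c, so Val ≥ f.

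Consider only configurations reachable from s₀. Those from which Min can force the target form a union 𝒜 of zones, computed by the usual attractor construction. On 𝒜 we have Val ≤ K, where K is W times the number of zones. If s₀ ∉ 𝒜, its value is +∞.

Otherwise, split the guards by regions and delete the moves that leave 𝒜. Exchange the players and negate all rates and weights. Make the target urgent, with an edge of weight K to a sink that loops at zero cost. Let E′ be the energy function of this game.

On 𝒜, the function K − Val is nonnegative and solves the energy equation. So E′ ≤ K − Val. Conversely, let c > E′(s). By Lemma 1, the original Max can ensure that every play reaching the target has original cost at least K − c.

Hence Val(s₀) = K − E′(s₀), including the case Val(s₀) = −∞. Proposition 8 computes this number.

## 6. The lower bound

We build a game whose value functions behave like clocked registers holding real numbers. A single pass of the clock performs exponentially many updates.

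### 6.1 An iteration problem

An instance consists of a vector z⁰ ∈ {−1,0,1}ⁿ, a number N in binary, and terms P_i, Q_i for 1 ≤ i ≤ n. Each term is the minimum or maximum of two variables, which may be equal. Define

$$z_i^{k+1}=\tfrac3{10}\bigl(P_i(z^k)+Q_i(z^k)\bigr). \tag{5}$$

All iterates lie in [−1,1]ⁿ.

The next lemma is a variant of the circuit-powering result of Balaji et al. [1]. We prove it directly, using a stack encoding in the style of Siegelmann and Sontag [14].

**Lemma 9.** Deciding the sign of z₁ᴺ is EXPTIME-hard, even under the promise that it is nonzero.

*Proof.* Take a deterministic exponential-time Turing machine and build its input into its control states. Represent its tape by two binary stacks, initially all zero. Each step reads the top bits and performs at most one push or pop per stack. Halting states are absorbing.

Encode a stack b₁b₂… by x = Σ_j 2b_j3^{−j} ∈ [0,1]. Then

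$$\mathrm{top}(x)=\max(0,\min(1,3x-1)),\quad \mathrm{pop}(x)=3x-2\,\mathrm{top}(x),\quad 3\,\mathrm{push}_b(x)=x+2b .$$

Encode a configuration by a vector v. It consists of the constant 1, the 0/1 state indicators, the two stacks, and an output equal to 1 in the accepting state and −1 otherwise.

Let v′ encode the next configuration. A polynomial-size circuit over +, −, min, max computes 3v′ from v, as follows. Each transition has a 0/1 indicator χ, obtained as a minimum of tests. Three times a new stack or state coordinate is the maximum, over transitions, of min(3χ,3y), where y ∈ [0,1] is the value that transition would produce. The output coordinate is a linear combination of the others.

The circuit reads the constant 1 from v, so it is positively homogeneous. Its k-th iterate therefore gives 3ᵏ times the k-th configuration.

Remove subtraction by carrying every wire together with its negative. Insert copy gates to make the circuit layered, of depth p, and identify the output layer with the input layer. Updating all gates simultaneously p times then applies the circuit once to that layer.

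Using an extra variable that stays 0, each gate has the form P_i+Q_i. By homogeneity, the factor 3/10 changes no signs. Initialise the input layer with the initial configuration and its negative, and everything else with 0. Let z₁ be the output coordinate of the input layer, and let N be p times the running-time bound. ∎

### 6.2 Registers

Put D = 24 and T = (2N+1)D. All functions below have domain [0,T]. Define two clock signals

$$\Gamma_1(\tau)=4-8\,\mathrm{dist}(\tau,\{D,3D,5D,\dots\}),\qquad \Gamma_0(\tau)=4-8\,\mathrm{dist}(\tau,\{2D,4D,6D,\dots\}).$$

For ρ ∈ {1,4,6}, put

$$H_\rho[h](\tau)=\sup_{0\le\sigma\le\tau}\bigl(h(\sigma)-\rho(\tau-\sigma)\bigr).$$

Combined with a clock signal, H_ρ samples its input near jD and holds the result until (j+1)D.

**Lemma 10.** Let j ≥ 1, let Γ = Γ_{j mod 2}, and let h be any extended-real function. Suppose that

$$m:=\sup_{|\eta|\le3}\Bigl(\rho\eta+\min\bigl(h(jD+\eta),\,4-8|\eta|\bigr)\Bigr)\ge-2 .$$

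Then, for |δ| ≤ 3 and within the domain,

$$H_\rho[\min(h,\Gamma)]\bigl((j+1)D+\delta\bigr)=m-\rho D-\rho\delta .$$

*Proof.* Write σ = jD+η, where η ≤ D+3. It suffices to show that ρη + Γ(σ) ≤ −2 whenever |η| ≥ 3.

- For η ≤ −D, it is at most 4−D.
- For 3 ≤ |η| ≤ D, it is at most 6|η| + 4 − 8|η| ≤ −2.
- For D ≤ η ≤ D+3, it is at most 6η + 4 − 8(2D−η) ≤ 46 − 2D = −2. ∎

Consider the following equations, for 1 ≤ i ≤ n:

$$
\begin{aligned}
X_i&=H_1\bigl[\min(P_i(Z)+4D,\ \Gamma_1)\bigr],\\
Y_i&=H_6\bigl[\min(Q_i(Z)+4D,\ \Gamma_1)\bigr],\\
Z_i&=\max\Bigl(z_i^0-4\tau,\ H_4\bigl[\min(X_i+D-1,\ Y_i+6D-2,\ \Gamma_0)\bigr]\Bigr).
\end{aligned}\tag{6}
$$

**Lemma 11.** Every extended-real solution of (6) satisfies

$$Z_i\bigl((2k+1)D+\delta\bigr)=z_i^k-4D-4\delta$$

for 0 ≤ k ≤ N and |δ| ≤ 3, within the domain.

*Proof.* For σ ≤ D+3 we have 4σ + Γ₀(σ) ≤ 40 − 4D < −1. So near D the first term of Z_i dominates. This proves the case k = 0.

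Assume the claim for some k < N. Put j = 2k+1, p = P_i(zᵏ) and q = Q_i(zᵏ). At jD+η with |η| ≤ 3, we have P_i(Z)+4D = p−4η and Q_i(Z)+4D = q−4η. We apply Lemma 10 three times.

For X_i,

$$m=\max_{|\eta|\le3}\min(p-3\eta,\ 4+\eta-8|\eta|)=\tfrac34p+1 .$$

Indeed, the second term is at most 4+9η, with equality for η ≤ 0. The lines p−3η and 4+9η cross at η = (p−4)/12 ∈ [−5/12,−1/4].

For Y_i,

$$m=\max_{|\eta|\le3}\min(q+2\eta,\ 4+6\eta-8|\eta|)=\tfrac12q+2 .$$

Here the second term is at most 4−2η, with equality for η ≥ 0. The crossing is at η = (4−q)/4 ∈ [3/4,5/4].

Hence, at (j+1)D+η with |η| ≤ 3,

$$X_i+D-1=\tfrac34p-\eta,\qquad Y_i+6D-2=\tfrac12q-6\eta .$$

For the H₄ term, at index j+1,

$$m=\max_{|\eta|\le3}\min\bigl(\tfrac34p+3\eta,\ \tfrac12q-2\eta,\ 4+4\eta-8|\eta|\bigr).$$

The first two terms cross at η = (q/2 − 3p/4)/5, so |η| ≤ 1/4. Their common value there is 3(p+q)/10 ≤ 3/5, while the third term is at least 1. Thus m = z_i^{k+1}.

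So at (j+2)D+δ the H₄ term equals z_i^{k+1} − 4D − 4δ. The other term of Z_i is at most 1 − 12D − 4δ, which is smaller. ∎

### 6.3 Building the game

**Clock signals.** We use repeated folding, the idea behind the exponentially many breakpoints in [8]. Take the least m ≥ 1 with 2ᵐD ≥ T. Put

$$d_m=\tau,\qquad d_j=|d_{j+1}-2^jD|\quad(j<m).$$

By downward induction, for j < m the function d_j is the distance from τ to the odd multiples of 2ʲD. Therefore

$$\Gamma_1=4-8d_0,\qquad \Gamma_0=\min(4-8D+8d_0,\ 4-16D+8\tau).$$

The pair ±8d_j is obtained from the pair ±8d_{j+1} by adding constants and taking one maximum and one minimum. So both signals have polynomial-size acyclic circuits over min, max and addition of integers, with inputs ±8τ.

**Locations.** Give every edge the guard [0,T], use no resets, and put τ = T−x. Create one location for each gate of (6) and of the signal circuits, as in the table. Additive constants become edge weights.

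| Gate | Owner | Rate | Edges |
|---|---|---|---|
| c+sτ, with s ∈ {−8,−4,8} | Max | s+8 | to the target, with weight c |
| H_ρ | Max | 8−ρ | to its argument |
| max | Max | 0 | to its arguments |
| min | Min | 16 | to its arguments |

No location is urgent, and all rates lie in {0,2,4,7,16}.

Consider the functions of τ that are nondecreasing and 16-Lipschitz, or constant ±∞. This class is preserved by B and by infima. Since Val is a greatest fixed point, each Val(ℓ,T−τ) belongs to the class. So waiting gains nothing at the min and max gates.

The equation Val = B Val now says that the functions Val(ℓ,T−τ) − 8τ satisfy the gate equations. Let ℓ₀ be the location of Z₁. By Lemma 11,

$$\mathrm{Val}(s_0)=z_1^N-4D+8T .$$

**Nonnegative weights.** Edges on cycles have weight 0, 4D, D−1 or 6D−2. Every cycle contains an edge of weight 4D.

Let K bound the absolute edge weights. Let π(ℓ) be K times the length of the longest path from the strongly connected component of ℓ to the target, in the graph of components. Replace the weight w of each edge ℓ→ℓ′ by w + π(ℓ) − π(ℓ′).

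All weights are now nonnegative, and cycle weights are unchanged. Every path from ℓ₀ to the target gains π(ℓ₀). Thus

$$\mathrm{Val}(s_0)=\theta+z_1^N,\qquad\text{where }\theta=8T-4D+\pi(\ell_0).$$

The construction takes polynomial time. Since EXPTIME is closed under complement, Lemma 9 gives the hardness in Theorem D.

### 6.4 Infinite plays

Make the target urgent, and give it a resetting edge of weight −θ back to ℓ₀. Play now proceeds in rounds.

Suppose z₁ᴺ < 0. For some η > 0, Min can reach the target in every round at cost at most θ−η. All costs before the refund are nonnegative, so she wins the energy game with credit θ. Every reset-free cycle costs at least 1, so her rounds have boundedly many moves. Each round lasts at most T. Hence both mean-payoff values are negative.

Suppose z₁ᴺ > 0. For some η > 0, Max can make every completed round cost at least θ+η before the refund. A round that never ends has unbounded cost, since every reset-free cycle costs at least 1. So no credit suffices. By Lemma 2, both mean-payoff values are positive.

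This gives the lower bounds in Theorems A, B and C, and completes all four proofs. ∎
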